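\documentclass[leqno,a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newenvironment{pr}{\begin{proof}[\textbf{Proof:}]}{\end{proof}}
\newenvironment{ithm}[2]{\par\medskip\noindent\textbf{Theorem \ref{#1}} (#2)\textbf{.} \itshape}{\par\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lm}[1]{\mathbb{L}^2(#1)}
\newcommand{\sa}{\tilde\measuredangle^{K,\mathrm{S}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}

\title{Angle monotonicity at a single vertex\\ and timelike curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

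\begin{document}
\maketitle

\begin{abstract}
Beran and S\"amann characterized timelike curvature bounds in regular Lorentzian pre-length spaces by the monotonicity of comparison angles at all three vertices of timelike triangles. We prove that monotonicity at one vertex suffices. This holds for any choice of the vertex, for upper and lower bounds, and without regularity. More precisely, triangle comparison consists of four one-sided inequalities, two for each time orientation, and we show that a subfamily implies the curvature bound if and only if it contains an inequality of each orientation. Necessity follows from two examples. One is a strongly causal, regular Lorentzian length space which globally satisfies the future half of a lower curvature bound, although its timelike geodesics branch at every point.
\medskip

\noindent\emph{MSC2020:} 51K10, 53C23, 53C50, 53B30
\end{abstract}

\tableofcontents

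\section{Introduction}

Monotonicity of comparison angles is one of the standard ways to express a curvature bound in metric geometry \cite[Sec.\ 4.3]{BBI:01}. There it is a single condition, because the vertices of a triangle can be relabelled at will. The situation is different in the Lorentzian pre-length spaces of Kunzinger and S\"amann \cite{KS:18}. A timelike triangle $x\ll y\ll z$ has a past, a middle and a future vertex, and the space need not have any symmetry that reverses time. So there are three monotonicity conditions, and one may ask how many of them are needed.
\medskip

Beran and S\"amann \cite{BS:23} first consider the past vertex alone, under the name \emph{future $K$-monotonicity comparison}, and show that this condition follows from a curvature bound \cite[Thm.\ 3.10]{BS:23}. For their main result, the equivalence of triangle and monotonicity comparison \cite[Thm.\ 4.13]{BS:23}, they impose monotonicity at all three vertices. They also assume regularity, i.e., that locally all distance realizers between timelike related points are timelike. Barrera, Montes de Oca and Solis \cite{BMS:22} independently obtained a monotonicity characterization of lower bounds. They also reduced triangle comparison to \emph{one-sided} comparison, in which each vertex is compared with the points of the opposite side.

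Beran, Kunzinger and Rott \cite{BKR:24} extended this reduction to upper bounds and to non-regular spaces. Under suitable hypotheses they proved that these notions are also equivalent to angle, hinge, four-point and convexity conditions. Such reformulations are the basis of global results like the Toponogov theorem of \cite{BHNR:25}. More recently, Beran, Harvey and S\"amann \cite{BHS:26} showed that lower bounds imply regularity in locally distinguishing spaces, and gave a non-regular space with two-sided bounds. The monotonicity and one-sided characterizations in these works involve all vertices and all sides of a triangle. Here we determine exactly which parts of them can be dropped.

\subsection{Main results and outline of the article}

One-sided comparison in a timelike triangle $x\ll y\ll z$ concerns four time separations:
\begin{align*}
 (S^+)&\quad \tau(x,m)\ \text{ for } m\in[y,z]\,, & (S^-)&\quad \tau(m,z)\ \text{ for } m\in[x,y]\,,\\
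 (L^+)&\quad \tau(y,m)\ \text{ for } m\in[x,z]\,, & (L^-)&\quad \tau(m,y)\ \text{ for } m\in[x,z]\,.
\end{align*}
The letter tells whether $m$ lies on a short side or on the longest side, and the sign tells whether we look to the future or to the past of the vertex. Each label also stands for the condition that this time separation is at most (for lower bounds) or at least (for upper bounds) its value in the comparison triangle. The definitions are given in Subsections \ref{subsec-not} and \ref{subsec-cur}, and Section \ref{sec-one} translates the four conditions into statements about angles.

In Section \ref{sec-rel} we prove, for both kinds of bounds, the implications
\[
 L^+\Rightarrow S^+\,,\qquad L^-\Rightarrow S^-\,,\qquad (S^+\text{ and }S^-)\Rightarrow (L^+\text{ and }L^-)\,.
\]
They give our main result. In its statement, \emph{admissible} only refers to the continuity of $\tau$ and the existence of realizers, which are part of the definition of a comparison neighborhood.

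\begin{ithm}{thm-main}{One vertex suffices}
Let $K\in\R$ and let $U$ be a $K$-admissible subset of a Lorentzian pre-length space. The following are equivalent, where all conditions are taken from below or all from above.
\begin{enumerate}
 \item $U$ is a comparison neighborhood.
 \item $U$ satisfies $K$-monotonicity at each of the three vertices.
 \item $U$ satisfies $K$-monotonicity at one of the three vertices.
 \item $U$ satisfies one of $S^+$, $L^+$ and one of $S^-$, $L^-$.
\end{enumerate}
\end{ithm}

No regularity, causality beyond chronology, compactness or prolongation of geodesics is assumed. The set $U$ is not shrunk, so the theorem also covers global bounds. The case of the past vertex gives the converse of \cite[Thm.\ 3.10]{BS:23} (Corollary \ref{cor-fut}). The case of the middle vertex shows that in regular spaces a curvature bound is a differential inequality for the time separation from a point $v$, along geodesics inside $I^+(v)$ or inside $I^-(v)$ (Corollary \ref{cor-con}). Unlike in the convexity condition of \cite{BKR:24}, geodesics passing from $I^-(v)$ to $I^+(v)$ need not be considered.

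It is natural to hope that a single one-sided inequality might be enough. In Section \ref{sec-ex} we show that this is false, and that (iv) is the exact criterion.

\begin{ithm}{thm-sharp}{Both time orientations are needed}
Let $K\in\R$.
\begin{enumerate}
 \item There is a strongly causal, regular Lorentzian length space which globally satisfies $S^+$ and $L^+$ from below for $K$, but in which no point has a $\geq K'$-comparison neighborhood for any $K'\in\R$.
 \item There is a globally hyperbolic Lorentzian length space which globally satisfies $S^+$ and $L^+$ from above for $K$, but in which no point has a $\leq K'$-comparison neighborhood for any $K'\in\R$.
\end{enumerate}
Hence a subfamily of $\{S^+,L^+,S^-,L^-\}$ implies the lower (upper) curvature bound in all Lorentzian pre-length spaces if and only if it contains both signs.
\end{ithm}

We end by showing that one inequality does suffice for lower bounds in regular spaces whose realizers can be prolonged (Proposition \ref{prop-pro}). The space in (i) is not globally hyperbolic and the space in (ii) is not regular; we have not settled whether examples with these additional properties exist.

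\subsection{Notation and conventions}\label{subsec-not}

Throughout, $(X,d,\ll,\leq,\tau)$ is a chronological Lorentzian pre-length space in the sense of \cite{KS:18}, and $K\in\R$. We write $\lm{K}$ for the Lorentzian model plane of curvature $K$ and $\bar\tau$ for its time separation. We put $D_K=\pi/\sqrt{-K}$ for $K<0$ and $D_K=\infty$ otherwise, and abbreviate
\[
 |pq|:=\max(\tau(p,q),\tau(q,p))\,.
\]

A \emph{realizer} $[p,q]$ is a future directed causal curve from $p$ to $q$ of length $\tau(p,q)$. It may contain null pieces. A set is \emph{regular} if, on each realizer in it with timelike related endpoints, any two distinct points are timelike related. Points $a\leq m\leq b$ are \emph{collinear} if $|ab|=|am|+|mb|$. Any three ordered points of a realizer are collinear, and for collinear points the concatenation of realizers $[a,m]$ and $[m,b]$ is a realizer.

\subsection{Curvature comparison}\label{subsec-cur}

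We use the definition of curvature bounds from \cite[Def.\ 3.1]{BKR:24}.

\begin{defi}[Admissible sets and comparison neighborhoods]
An open set $U\subseteq X$ is \emph{$K$-admissible} if
\begin{enumerate}
 \item the set $(U\times U)\cap\tau^{-1}([0,D_K))$ is open and $\tau$ is continuous on it, and
 \item any $p,q\in U$ with $0<\tau(p,q)<D_K$ are joined by a realizer in $U$.
\end{enumerate}
A \emph{timelike triangle} $\Delta(x,y,z)$ in $U$ consists of points $x\ll y\ll z$ with $\tau(x,z)<D_K$ and three realizers in $U$ joining them. A $K$-admissible set $U$ is a \emph{$\geq K$- ($\leq K$-) comparison neighborhood} if all points $p,q$ on the sides of any such triangle satisfy
\begin{equation}\label{eq-com}
 \tau(p,q)\leq\bar\tau(\bar p,\bar q)\qquad\bigl(\tau(p,q)\geq\bar\tau(\bar p,\bar q)\bigr)\,,
\end{equation}
where $\bar p,\bar q$ are the corresponding points of a comparison triangle in $\lm K$. The space has \emph{timelike curvature bounded below (above) by $K$} if it is covered by such sets.
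\end{defi}

From now on $U$ is $K$-admissible and all points and realizers lie in $U$. In each argument below, all points lie in the causal diamond of one timelike triangle. Thus their time separations are less than $D_K$ and depend continuously on the points, and we will not mention size bounds again.

\begin{defi}[One-sided conditions]
The set $U$ satisfies $S^+$, $S^-$, $L^+$ or $L^-$ \emph{from below (above)} if \eqref{eq-com} holds in every timelike triangle $\Delta(x,y,z)$ for all pairs $(p,q)$ in, respectively,
\[
 \{x\}\times[y,z]\,,\qquad [x,y]\times\{z\}\,,\qquad \{y\}\times[x,z]\,,\qquad [x,z]\times\{y\}\,.
\]
\end{defi}

Reversing the time orientation interchanges the signs. We will use the following known result.

\begin{prop}[{\cite[Prop.\ 3.3]{BKR:24}}, cf.\ {\cite[Prop.\ 4]{BMS:22}}]\label{prop-bkr}
A $K$-admissible set is a $\geq K$- ($\leq K$-) comparison neighborhood if and only if it satisfies all four one-sided conditions from below (above).
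\end{prop}

For pairwise timelike related points $m,p,q$, let $\omega\geq0$ be the hyperbolic angle at $\bar m$ in their comparison triangle. Put $\sigma=1$ if $m$ is the middle one of the three points and $\sigma=-1$ otherwise. The \emph{signed comparison angle} of \cite{BS:23} is $\sa_m(p,q)=\sigma\omega$.

\begin{defi}[Monotonicity at a vertex]\label{def-mon}
The set $U$ satisfies \emph{$K$-monotonicity from below} at the \emph{past}, \emph{middle} or \emph{future vertex} if in every timelike triangle $\Delta(x,y,z)$ we have, respectively,
\begin{align*}
 \sa_x(y',z')&\leq\sa_x(y,z) &&\text{for } y'\in[x,y],\ z'\in[x,z],\ x\ll y'\ll z'\,,\\
 \sa_y(x',z')&\leq\sa_y(x,z) &&\text{for } x'\in[x,y],\ z'\in[y,z],\ x'\ll y\ll z'\,,\\
 \sa_z(x',y')&\leq\sa_z(x,y) &&\text{for } x'\in[x,z],\ y'\in[y,z],\ x'\ll y'\ll z\,.
\end{align*}
For \emph{$K$-monotonicity from above} the inequalities are reversed.
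\end{defi}

\section{One-sided comparison and angles}\label{sec-one}

Let $\sn$ be the solution of $f''=Kf$ with $f(0)=0$ and $f'(0)=1$. Put $\cs:=\sn'$ and $\md(t):=\int_0^t\sn$. Then $\sn>0$ on $(0,D_K)$, and $\md$ is strictly increasing on $[0,D_K)$. Define
\[
 F(p,q):=\md|pq|\,,\qquad \Phi(r,k,s):=\md r\,\cs s+\md s+k\sn r\,\sn s\,.
\]
As a function of $s$, $\Phi$ solves
\begin{equation}\label{eq-ode}
 f''=Kf+1\,,
\end{equation}
and $\Phi(r,k,-s)=\Phi(r,-k,s)$. For fixed $r\in(0,D_K)$ and $k$ we have
\begin{equation}\label{eq-exp}
 \Phi(r,k,s)=\md(r+ks)+O(s^2)\qquad(s\to0)\,.
\end{equation}
So an inequality between $F(p,q)$ and $\Phi(r,k,s)$ is, up to errors $O(s^2)$, the same as the inequality between $|pq|$ and $r+ks$.

It is convenient to replace the signed angle $\sa_m(p,q)=\sigma\omega$ by the \emph{signed cosine} $\kappa_m(p,q):=\sigma\cosh\omega$. For fixed $\sigma$ this is a strictly increasing function of the signed angle. It equals $\sigma$ exactly when the three points are collinear. The law of cosines \cite[Lem.\ 2.4]{BS:23} reads
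\begin{equation}\label{eq-loc}
 F(p,q)=\Phi\bigl(|mp|,\kappa_m(p,q),|mq|\bigr)\,.
\end{equation}
By the same law and its extension \cite[Cor.\ 2.6]{BS:23}, points $\bar p,\bar q$ at distances $r,s$ on the two arms of a hinge in $\lm K$ with signed cosine $k$ satisfy
\begin{equation}\label{eq-hin}
 \md|\bar p\bar q|=\max(\Phi(r,k,s),0)\,.
\end{equation}

A \emph{configuration} $(v;a,m,b)$ consists of a vertex $v$ of a timelike triangle and a point $m$ on the opposite side $[a,b]$. The one-sided conditions are statements about configurations. By concatenation, any collinear points $a\ll m\ll b$ form a configuration with any $v$ that is timelike related to $a$ and $b$. We define
\begin{align*}
 E(v;a,m,b):={}&\sn|mb|\,\bigl(F(v,a)-\md|am|\bigr)+\sn|am|\,\bigl(F(v,b)-\md|mb|\bigr)\\
 &-\sn|ab|\,F(v,m)\,.
\end{align*}
This is the defect in Stewart's formula. The next lemma is an algebraic form of Alexandrov's straightening lemma, cf.\ \cite[Lem.\ 2.4]{AB:08}.

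\begin{lem}[Reading a one-sided inequality]\label{lem-read}
Let $(v;a,m,b)$ be a configuration in which $v$ is timelike related to $m$. The one-sided inequality for it holds from below (above) if and only if $E:=E(v;a,m,b)\geq0$ ($E\leq0$). Moreover,
\begin{align}
 E&=\sn|ab|\,\bigl(\Phi(|va|,\kappa_a(v,b),|am|)-F(v,m)\bigr)\label{eq-r1}\\
  &=\sn|ab|\,\sn|va|\,\sn|am|\,\bigl(\kappa_a(v,b)-\kappa_a(v,m)\bigr)\label{eq-r2}\\
  &=\sn|vm|\,\sn|am|\,\sn|mb|\,\bigl(\kappa_m(v,a)+\kappa_m(v,b)\bigr)\,,\label{eq-r3}
\end{align}
where \eqref{eq-r2} requires $a\ll m$ and \eqref{eq-r3} requires $a\ll m\ll b$. The formulas \eqref{eq-r1} and \eqref{eq-r2} also hold with $a$ and $b$ interchanged.
\end{lem}
\begin{pr}
Every solution of \eqref{eq-ode} satisfies $f(t+s)=f(t)\cs s+\md s+f'(t)\sn s$. Eliminating $f'(t)$ from the cases $s=-t$ and $s=l-t$ gives
\begin{equation}\label{eq-int}
 \sn l\,f(t)=\sn(l-t)\bigl(f(0)-\md t\bigr)+\sn t\,\bigl(f(l)-\md(l-t)\bigr)\,.
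\end{equation}
Apply this with $l=|ab|$ and $t=|am|$ to $f=\Phi(|va|,\kappa_a(v,b),\cdot)$, for which $f(0)=F(v,a)$ and $f(l)=F(v,b)$. This gives \eqref{eq-r1}, and \eqref{eq-r2} follows from \eqref{eq-loc}. For \eqref{eq-r3}, express $F(v,a)$ and $F(v,b)$ by the law of cosines at $m$ and use the addition formula for $\sn$.

By \eqref{eq-hin} we have $\md|\bar v\bar m|=\max(f(t),0)$. The points $\bar v,\bar m$ cannot be timelike related in the order opposite to that of $v,m$. Indeed, if for instance $v\ll m$, then either $v\ll a$, or $a\ll v$ and $|av|<|am|$. Since $F(v,m)>0$, the first claim now follows from \eqref{eq-r1}.
\end{pr}

We say that we \emph{read} an inequality at $a$ when we use \eqref{eq-r1} or \eqref{eq-r2}, and likewise at $b$. We read it at $m$ when we use \eqref{eq-r3}.

\begin{lem}[Points that need to be tested]\label{lem-test}
To verify $S^\pm$ it is enough to consider configurations $(v;a,m,b)$ with $a\ll m\ll b$. To verify $L^+$ it is enough to consider those with $v\ll m$, and from below even those with $v\ll m\ll b$.
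\end{lem}
\begin{pr}
By time reversal we may leave out $S^-$. As $m$ runs from $a$ to $b$, both $\tau(v,m)$ and $\bar\tau(\bar v,\bar m)$ are continuous and non-decreasing, and they agree at $a$ and $b$.

For $S^+$, the tested points form an open arc, and the inequality extends to its closure. On each of the two remaining arcs $\bar m$ is constant and the inequality holds at both ends. By monotonicity it holds in between.

For $L^+$, the points with $v\ll m$ form a final arc, and $\tau(v,m)=0$ up to its initial point. From below there is nothing to prove for these earlier points. From above, continuity gives $\bar\tau(\bar v,\bar m)=0$ at the initial point of the arc, and hence before it. Finally, if $|mb|=0$ then $\tau(v,m)\leq\tau(v,b)=\bar\tau(\bar v,\bar m)$.
\end{pr}

\section{Relations between the one-sided conditions}\label{sec-rel}

\subsection{From the longest side to the short sides}

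The condition $L^+$ only controls $\tau(p,\cdot)$ along realizers which start in the past of $p$. To reach a distant vertex $v$ we use the barrier trick of Calabi \cite{Cal:58} and replace $v$ by a later point $p$ on a realizer. A second application of $L^+$ then controls the slope of the barrier.

\begin{prop}[Longest side controls short side]\label{prop-LS}
If $U$ satisfies $L^+$ from below (above), then it satisfies $S^+$ from below (above).
\end{prop}
\begin{pr}
Let $\Delta(v,a,b)$ be a timelike triangle and let $\gamma\colon[0,1]\to U$ be its side from $a$ to $b$. Put $\ell(u):=|a\gamma(u)|$ and, where $\ell(u)>0$, put $h(u):=\kappa_a(v,\gamma(u))$. Both functions are continuous. By Lemmas \ref{lem-read} and \ref{lem-test} we have to show that $h(u_0)\leq h(1)$ (from above: $h(u_0)\geq h(1)$) whenever $\ell(u_0)>0$.

Fix $u$ with $\ell(u)>0$. Put $m:=\gamma(u)$ and $k:=-\kappa_m(v,a)$, and choose a realizer $[v,m]$. For $u'$ near $u$ put $n:=\gamma(u')$ and $s:=\ell(u')-\ell(u)$. We claim that
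\begin{equation}\label{eq-bar}
 |vn|\geq|vm|+ks-O(s^2)\,,
\end{equation}
as $u'\nearrow u$ in the case of upper bounds, and as $u'\searrow u$ (for $u<1$) in the case of lower bounds.
\smallskip

\emph{Upper bounds.} Choose $p\in[v,m]$ with $|pm|$ positive and so small that $\bar a\ll\bar p$ in the comparison triangle of $\Delta(v,a,m)$. Then $L^+$ for $(a;v,p,m)$ gives $a\ll p$ and, read at $m$, $\kappa_m(a,p)\geq-k$. For $u'<u$ close to $u$ we have $p\ll n$. So $L^+$ for $(p;a,n,m)$, read at $m$, gives
\[
 F(p,n)\geq\Phi(|pm|,\kappa_m(p,a),-s)\geq\Phi(|pm|,k,s)\,.
\]
Now \eqref{eq-bar} follows from \eqref{eq-exp} and $|vn|\geq|vp|+|pn|$.
\smallskip

\emph{Lower bounds.} If $s=0$ for some $u'>u$, then \eqref{eq-bar} is the reverse triangle inequality. So let $s>0$ for all $u'>u$. Since $\tau(a,v)=0$, we can choose $p\in[v,m]$ with $0<\tau(a,p)<\tau(a,m)$.

Suppose first that $p\ll m$. Then $L^+$ for $(p;a,m,n)$ and for $(a;v,p,m)$, both read at $m$, gives
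\[
 \kappa_m(p,n)\geq-\kappa_m(p,a)\geq-\kappa_m(v,a)=k\,.
\]
Hence $F(p,n)\geq\Phi(|pm|,k,s)$, and \eqref{eq-bar} follows as before.

Suppose now that $|pm|=0$. For $m'=\gamma(u'')$ with $u<u''<u'$ we have $p\ll m'$, and therefore $E(p;a,m',n)\geq0$ by $L^+$. Letting $u''\searrow u$ we get
\[
 \sn|am|\,\bigl(F(p,n)-\md s\bigr)\geq\sn s\,\bigl(\md|am|-\md|ap|\bigr)\,.
\]
Thus $|pn|\geq c\sqrt s$ for some $c>0$ and all small $s$. As $|vp|=|vm|$, we obtain $|vn|\geq|vm|+c\sqrt s$, which is stronger than \eqref{eq-bar}. This proves the claim.
\smallskip

The functions $s\mapsto\Phi(|vm|,k,s)$ and $s\mapsto\Phi(|va|,h(u),\ell(u)+s)$ solve \eqref{eq-ode} and agree at $s=0$ and at $s=-\ell(u)$, so they coincide. By \eqref{eq-bar} and \eqref{eq-exp},
\[
 \Phi(|va|,h(u'),\ell(u'))=F(v,n)\geq\Phi(|va|,h(u),\ell(u'))-O(s^2)\,,
\]
that is,
\begin{equation}\label{eq-dini}
 h(u')\geq h(u)-O(s^2)\,.
\end{equation}
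Let $\delta>0$. For lower bounds, consider the largest $u\in[u_0,1]$ at which $h+\delta\ell$ is at least its value at $u_0$. By \eqref{eq-dini} it equals $1$. For upper bounds, consider the smallest $u\in[u_0,1]$ at which $h-\delta\ell$ is at least its value at $1$. By \eqref{eq-dini} it equals $u_0$. Letting $\delta\to0$ completes the proof.
\end{pr}

\subsection{From the short sides to the longest side}

For upper bounds the next result is an infinitesimal version of the usual gluing of two comparison triangles. For lower bounds we have to compare the angles that an incoming realizer $[v,m]$ makes with the two halves of a side $[a,b]$. The difficulty is that $[v,m]$ need not continue beyond $m$. We therefore work at its interior points and pass to the limit. The estimate at interior points uses the idea behind the triangle inequality for angles in \cite[Thm.\ 4.5(i)]{BS:23}, and the first half of Step 1 is as in \cite[Thm.\ 3.4]{BHS:26}.

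\begin{prop}[Short sides control longest side]\label{prop-SL}
If $U$ satisfies $S^+$ and $S^-$ from below (above), then it satisfies $L^+$ from below (above).
\end{prop}
\begin{pr}
Let $\Delta(a,v,b)$ be a timelike triangle and let $m\in[a,b]$. By Lemma \ref{lem-test} we may assume $v\ll m$. Let $\eta$ be a realizer from $v$ to $m$.
\smallskip

\emph{Upper bounds.} Take $p\in\eta$ with $s:=|pm|>0$ small. By $S^+$ for $(a;v,p,m)$, read at $m$,
\begin{equation}\label{eq-up}
 |ap|\geq|am|+\kappa_m(v,a)\,s-O(s^2)\,.
\end{equation}
If $m\ll b$, then $S^-$ for $(b;v,p,m)$ likewise gives $|pb|\geq|mb|+\kappa_m(v,b)\,s-O(s^2)$. Adding these and using $|ap|+|pb|\leq|ab|$, we get $\kappa_m(v,a)+\kappa_m(v,b)\leq0$. By \eqref{eq-r3} this is the required inequality.

If $|mb|=0$, then \eqref{eq-up} gives $|pb|\leq|ab|-|ap|=O(s)$. For $p'\in\eta$ with $p\ll p'\ll m$ we have $E(b;v,p,p')\leq0$ by $S^-$. Dropping the non-negative term containing $F(b,p')$ and letting $|p'm|\to0$, we obtain
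\[
 \sn s\,\bigl(F(v,b)-\md(|vm|-s)\bigr)\leq\sn|vp|\,\md s+\sn|vm|\,F(p,b)=O(s^2)\,.
\]
Hence $\tau(v,m)\geq\tau(v,b)=\bar\tau(\bar v,\bar m)$, as required.
\smallskip

\emph{Lower bounds.} By Lemma \ref{lem-test} we may assume $m\ll b$, and by \eqref{eq-r3} we have to prove
\begin{equation}\label{eq-goal}
 -\kappa_m(v,a)\leq\kappa_m(v,b)\,.
\end{equation}

\emph{Step 1: A final null piece of $\eta$ plays no role.} Let $m_0$ be the first point of $\eta$ with $|vm_0|=|vm|$. By $S^-$ for $(b;v,m_0,m)$ we have $|m_0b|\leq|mb|$, and equality holds by the reverse triangle inequality. So the arc of $\eta$ from $m_0$ to $m$, followed by $[m,b]$, is a realizer. Now $S^+$ for $(a;m_0,m,b)$ gives $|am|\leq|am_0|$, again with equality. Thus $m_0$ and $m$ have the same time separations from $a$, $v$ and $b$.
\smallskip

\emph{Step 2: An estimate at interior points of $\eta$.} All but countably many values of $\tau(v,\cdot)$ along $\eta$ are attained at a single parameter. Let $p$ be the point at such a parameter, with $v\ll p\ll m$, and put
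\[
 k:=-\kappa_p(v,a)\,,\qquad w:=\kappa_p(v,b)\,,\qquad e:=\kappa_p(a,b)\,.
\]
We claim that for $0<\lambda<1/(2w)$,
\begin{equation}\label{eq-key}
 \sqrt{1+2\lambda k+\lambda^2}+\sqrt{1-2\lambda w+\lambda^2}\leq\sqrt{2+2e}\,.
\end{equation}
Fix realizers $[a,p]$ and $[p,b]$. For small $r>0$ choose $a'\in[a,p]$, $b'\in[p,b]$ and $q\in\eta$ after $p$ with
\[
 |a'p|=|pb'|=r\,,\qquad|pq|=\lambda r\,.
\]
We estimate the three time separations between $a'$, $q$ and $b'$. All one-sided inequalities are read at $p$.

(a) By $S^+$ for $(a';p,b',b)$ and $S^-$ for $(b;a,a',p)$ we have $\kappa_p(a',b')\leq\kappa_p(a',b)\leq e$. Hence
\[
 F(a',b')\leq\Phi(r,e,r)\,.
\]

(b) Keep $r$ fixed and let $v'\in\eta$ tend to $p$ from the past. By the choice of $p$ we have $s:=|v'p|>0$, and eventually $a'\ll v'$. The reverse triangle inequality and $S^+$ for $(a;v,v',p)$ give
\[
 |a'v'|\leq|av'|-|aa'|\leq r-ks+O(s^2)\,,
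\]
so $\kappa_p(a',v')\leq-k+O(s)$. By $S^+$ for $(a';v',p,q)$ we have $\kappa_p(a',q)\geq-\kappa_p(a',v')$. Letting $s\to0$, we conclude that
\[
 F(a',q)\geq\Phi(r,k,\lambda r)\,.
\]

(c) Let $q'$ run along $\eta$ from $p$ to $q$. After the initial parameter we have $p\ll q'$. As long as $q'\ll b'$, the conditions $S^-$ for $(b';v,p,q')$ and $S^+$ for $(v;p,b',b)$ give
\[
 \kappa_p(b',q')\geq-\kappa_p(b',v)\geq-w\,,
\]
and so $F(q',b')\geq\Phi(r,-w,|pq'|)$. Since $|pq'|\leq\lambda r$, the right-hand side is at least $\frac12(1-2\lambda w)r^2-O(r^4)$. For small $r$ this is a positive bound independent of $q'$. The continuous function $\tau(q',b')$ starts at the value $r$, so it cannot reach zero. Therefore $q\ll b'$ and
\[
 F(q,b')\geq\Phi(r,-w,\lambda r)\,.
\]

Since $a'\ll q\ll b'$, we have $|a'q|+|qb'|\leq|a'b'|$. Insert (a)--(c), divide by $r$ and let $r\to0$. As $\md t=\frac12t^2+O(t^4)$ and $\Phi(r,c,\lambda r)=\frac12r^2(1+2\lambda c+\lambda^2)+O(r^4)$, we obtain \eqref{eq-key}.
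\smallskip

\emph{Step 3: Passing to the endpoint.} Choose points $p$ as in Step 2 with $|vp|\nearrow|vm|$. They converge to $m_0$. By Step 1 the numbers $k$, $w$, $e$ converge to
\[
 k_0:=-\kappa_m(v,a)\,,\qquad w_0:=\kappa_m(v,b)\,,\qquad\kappa_m(a,b)=1\,.
\]
Thus for all small $\lambda>0$,
\[
 \sqrt{1+2\lambda k_0+\lambda^2}+\sqrt{1-2\lambda w_0+\lambda^2}\leq2\,.
\]
Equality holds at $\lambda=0$, so the derivative $k_0-w_0$ of the left-hand side at $0$ is non-positive. This is \eqref{eq-goal}.
\end{pr}

\subsection{Monotonicity comparison at one vertex}

\begin{thm}[One vertex suffices]\label{thm-main}
Let $K\in\R$ and let $U$ be a $K$-admissible subset of a Lorentzian pre-length space. The following are equivalent, where all conditions are taken from below or all from above.
\begin{enumerate}
 \item $U$ is a comparison neighborhood.
 \item $U$ satisfies $K$-monotonicity at each of the three vertices.
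 \item $U$ satisfies $K$-monotonicity at one of the three vertices.
 \item $U$ satisfies one of $S^+$, $L^+$ and one of $S^-$, $L^-$.
\end{enumerate}
\end{thm}
\begin{pr}
(i)$\Rightarrow$(ii): In the notation of Definition \ref{def-mon}, Lemma \ref{lem-read} gives, for lower bounds,
\begin{align*}
 \kappa_x(y',z')&\leq\kappa_x(y',z)\leq\kappa_x(y,z) &&\text{by $L^+$ and $S^-$}\,,\\
 \kappa_y(x',z')&\leq\kappa_y(x',z)\leq\kappa_y(x,z) &&\text{by $S^+$ and $S^-$}\,.
\end{align*}
The future vertex is treated by time reversal, and for upper bounds all inequalities are reversed.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(iv): In Definition \ref{def-mon}, keep one of the two primed points equal to the corresponding vertex. By Lemmas \ref{lem-read} and \ref{lem-test}, monotonicity at the past vertex then yields $L^+$ and $S^-$. At the middle vertex it yields $S^+$ and $S^-$, and at the future vertex $S^+$ and $L^-$.

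(iv)$\Rightarrow$(i): Proposition \ref{prop-LS} and its time reversal give $S^+$ and $S^-$. Proposition \ref{prop-SL} and its time reversal then give $L^+$ and $L^-$, and Proposition \ref{prop-bkr} applies.
\end{pr}

\begin{cor}[Future monotonicity characterizes curvature bounds]\label{cor-fut}
Let $X$ be locally strictly timelike geodesically connected in the sense of \cite{BS:23}. Then $X$ has timelike curvature bounded below (above) by $K$ in the sense of \cite{BS:23} if and only if it satisfies future $K$-monotonicity comparison from below (above) as in \cite[Def.\ 3.7]{BS:23}. The same holds for past $K$-monotonicity comparison.
\end{cor}
\begin{pr}
Necessity is \cite[Thm.\ 3.10]{BS:23}. Conversely, the neighborhoods in \cite[Def.\ 3.7]{BS:23} are $K$-admissible and satisfy $K$-monotonicity at the past vertex, so Theorem \ref{thm-main} applies to them. The last claim follows by time reversal.
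\end{pr}

\begin{cor}[Curvature bounds as differential inequalities]\label{cor-con}
A regular $K$-admissible set $U$ is a $\geq K$- ($\leq K$-) comparison neighborhood if and only if the following holds. For every $v\in U$ and every realizer $\gamma$ in $U$ which is parametrized by $\tau$-arclength, lies in $I^+(v)$ or in $I^-(v)$, and has $|v\gamma(t)|<D_K$ for all $t$, the function $f(t)=\md|v\gamma(t)|$ satisfies
\[
 f''\geq Kf+1\qquad(f''\leq Kf+1)
\]
in the sense of distributions.
\end{cor}
\begin{pr}
On an interval of length less than $D_K$, a continuous function satisfies this inequality if and only if, on each subinterval, it lies below (above) the solution of \eqref{eq-ode} with the same boundary values. By \eqref{eq-r1} the condition is therefore the conjunction of $S^+$ and $S^-$.
\end{pr}

\section{Comparison in one time orientation}\label{sec-ex}

In this section we show that Theorem \ref{thm-main}(iv) cannot be weakened. A condition holds \emph{globally} if the whole space is $K$-admissible and satisfies it.

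\begin{thm}[Both time orientations are needed]\label{thm-sharp}
Let $K\in\R$.
\begin{enumerate}
 \item There is a strongly causal, regular Lorentzian length space which globally satisfies $S^+$ and $L^+$ from below for $K$, but in which no point has a $\geq K'$-comparison neighborhood for any $K'\in\R$.
 \item There is a globally hyperbolic Lorentzian length space which globally satisfies $S^+$ and $L^+$ from above for $K$, but in which no point has a $\leq K'$-comparison neighborhood for any $K'\in\R$.
\end{enumerate}
Hence a subfamily of $\{S^+,L^+,S^-,L^-\}$ implies the lower (upper) curvature bound in all Lorentzian pre-length spaces if and only if it contains both signs.
\end{thm}

The last statement follows from (i), (ii), their time reversals and Theorem \ref{thm-main}. We construct the two spaces in turn.

\subsection{Lower bounds}

In metric geometry, lower curvature bounds pass to quotients by isometries. We divide a space of constant curvature by a group of translations which shrinks continuously as time increases. Only the future half of the curvature bound survives.

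\begin{proof}[\textbf{Proof of Theorem \ref{thm-sharp}(i):}]
\emph{The ambient space.} Let $H=L^2(0,1)$ and let $P_t$ be multiplication by the indicator function $1_{(0,t)}$. Put $\mu=\sqrt{|K|}$, and choose $0<\eps<1$ with $\mu\eps\leq\frac12$. Let
\[
 D=\{(t,z)\in\R^2:|z|<\min(t,\eps-t)\}\,,\qquad
 \Omega(t,z)=\begin{cases}1+\mu t&\text{if }K\geq0\,,\\ 1+\mu z&\text{if }K<0\,.\end{cases}
\]
Equip $W=D\times H$ with the metric $\Omega^{-2}(-dt^2+dz^2+\|dx\|^2)$. For each finite-dimensional subspace $H_0\subseteq H$, the set $D\times H_0$ is a causally convex part of the standard conformally flat chart of de Sitter, Minkowski or anti-de Sitter space of curvature $K$. For $p=(t,z,x)$ and $p'=(t',z',x')$ put
\begin{equation}\label{eq-G}
 G(p,p')=\frac{(t-t')^2-(z-z')^2-\|x-x'\|^2}{2\,\Omega(t,z)\,\Omega(t',z')}\,.
\end{equation}
Our choice of $\eps$ ensures $|K|G<1$. We use the following standard facts about these spaces, cf.\ \cite{ONe:83}. Each involves only finitely many points, and hence only some $D\times H_0$.
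\begin{itemize}
 \item We have $p\leq p'$ if and only if $t\leq t'$ and $G(p,p')\geq0$. In that case the time separation is given by $\md\tau_W(p,p')=G(p,p')$.
 \item Causally related points are joined by a geodesic realizing $\tau_W$. If they are timelike related, it is timelike and consists of all points between them that are collinear with them. Along it $\Omega^{-2}\dot x$ is constant, so $x$ stays in the segment between its endpoint values.
 \item Along any unit speed timelike geodesic, $G(p,\cdot)$ solves \eqref{eq-ode}. (For $K\neq0$, the function $1+KG(p,\cdot)$ is linear in the quadric model.)
\end{itemize}

\emph{The space.} Let
\[
 X=\{(t,z,x)\in W:0\leq x\leq1_{(0,t)}\}\,,\quad d(p,p')=|t-t'|+|z-z'|+\|x-x'\|_{L^1}\,.
\]
Put $\pi(t,z,x)=(t,z,P_tx)$, and call $\tilde p\in W$ a \emph{lift} of $p\in X$ if $\pi(\tilde p)=p$. Let $G_X(p,p')$ be the maximum of $G(\tilde p,\tilde p')$ over all lifts. For $t\leq t'$ it is given by \eqref{eq-G} with $\|P_t(x-x')\|$ in place of $\|x-x'\|$. Moreover, for \emph{every} lift $\tilde p'=(t',z',\tilde x')$ of the later point, the maximum is attained by the lift
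\[
 \tilde p=(t,z,x+(1-P_t)\tilde x')\,,
\]
which we call \emph{adapted} to $\tilde p'$.

Define $p\leq p'$ to mean $t\leq t'$ and $G_X(p,p')\geq0$. In this case define $\tau(p,p')\in[0,D_K)$ by $\md\tau(p,p')=G_X(p,p')$, and otherwise put $\tau(p,p')=0$. Let $p\ll p'$ mean $\tau(p,p')>0$. The $L^1$- and $L^2$-topologies agree on functions with values in $[0,1]$. Hence $\tau$ is continuous and $\leq$ is closed.

Given $p\leq q\leq r$, choose a lift $\tilde r$, then $\tilde q$ adapted to $\tilde r$, and then $\tilde p$ adapted to $\tilde q$. Then $\tilde p\leq\tilde q\leq\tilde r$, so $p\leq r$ and
\begin{equation}\label{eq-rti}
 \tau(p,q)+\tau(q,r)=\tau_W(\tilde p,\tilde q)+\tau_W(\tilde q,\tilde r)\leq\tau_W(\tilde p,\tilde r)\leq\tau(p,r)\,.
\end{equation}
Thus $X$ is a Lorentzian pre-length space. If $p\leq p'$, then each of $|z-z'|$, $\|P_t(x-x')\|_{L^1}$ and $\|(1-P_t)x'\|_{L^1}$ is at most $t'-t$, so
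\begin{equation}\label{eq-lip}
 d(p,p')\leq4(t'-t)\,.
\end{equation}

\emph{Realizers.} Let $p\leq r$ be distinct. Take $\tilde r=r$ and $\tilde p$ adapted to it, and join them by a geodesic in $W$. Its $H$-component takes values in $[0,1]$, so $\pi$ maps it to a causal curve in $X$. By \eqref{eq-lip} this curve is Lipschitz when parametrized by $t$. Its length is at least $\tau_W(\tilde p,\tilde r)=\tau(p,r)$, so it is a realizer. In particular $X$ is $K$-admissible.

If $p\leq q\leq r$ are collinear, equality holds throughout \eqref{eq-rti}. Hence the lifts are collinear and have the same time separations as $p,q,r$. If in addition $p\ll r$, they lie on a timelike geodesic. So $|pq|=0$ forces $q=p$, and $|qr|=0$ forces $q=r$. It follows that $X$ is regular.

Fix $p=(t_0,z_0,x)\in X$. Let $c$ be a future directed unit speed timelike geodesic in $D\times\{0\}\cong D$ with $c(0)=(t_0,z_0)$, and put
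\[
 \gamma_i(u)=\pi\bigl(c(u),\,x+i\,1_{(t_0,1)}\bigr)\qquad(i=0,1)\,.
\]
Both curves are timelike realizers through $p$, parametrized by $\tau$-arclength. By \eqref{eq-lip}, the diamonds $I(\gamma_0(-\delta),\gamma_0(\delta))$ form a neighborhood base at $p$, so $X$ is strongly causal. Again by \eqref{eq-lip}, all causal curves have $d$-length at most $4$. Together with the properties above, this shows that $X$ is a Lorentzian length space, with $X$ itself as a localizing neighborhood.
\smallskip

\emph{$S^+$ and $L^+$ hold from below.} By Lemma \ref{lem-test} it suffices to consider $(v;a,m,b)$ with $a\ll m\ll b$ and $v\ll m$. Choose collinear lifts $\tilde a,\tilde m,\tilde b$ as above. Since $v$ is earlier than $m$, we can choose a lift $\tilde v$ adapted to $\tilde m$. Then
\[
 F(v,m)=G(\tilde v,\tilde m)\,,\qquad F(v,a)\geq G(\tilde v,\tilde a)\,,\qquad F(v,b)\geq G(\tilde v,\tilde b)\,.
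\]
Applying \eqref{eq-int} to $G(\tilde v,\cdot)$ along the geodesic from $\tilde a$ to $\tilde b$, we obtain $E(v;a,m,b)\geq0$.
\smallskip

\emph{There is no lower curvature bound.} The realizers $\gamma_0$ and $\gamma_1$ agree for $u\leq0$ and branch at $p$. For $0<u<\delta$ the $H$-component contributes a non-zero term to $G_X(\gamma_0(u),\gamma_1(\delta))$, so $\tau(\gamma_0(u),\gamma_1(\delta))<\delta-u$. Put
\[
 a=\gamma_0(-\delta)\,,\qquad v=\gamma_1(\delta)\,,\qquad b=\gamma_0(u)\,,
\]
with $u>0$ so small that $b\ll v$. Then $a,p,b$ and $a,p,v$ are collinear, but $p,b,v$ are not. With respect to any $K'$, and for small $\delta$, this means $\kappa_p(v,a)=1$ and $\kappa_p(v,b)<-1$. By \eqref{eq-r3}, $S^-$ fails from below for $(v;a,p,b)$. For small $\delta$ this configuration lies in any given neighborhood of $p$.
\end{proof}

\subsection{Upper bounds}

The second example is a weighted version of the Lorentzian taxicab plane of \cite[Ex.\ 1]{BMS:22}. The weight makes it optimal to perform all spatial motion at the start.

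\begin{proof}[\textbf{Proof of Theorem \ref{thm-sharp}(ii):}]
Let $Y=\R^2$ carry the Euclidean metric and the causal relations of the Minkowski plane, and put
\[
 \tau\bigl((t,x),(t',x')\bigr)=\max\bigl(e^{t'}-e^{t+|x-x'|},0\bigr)\,.
\]
This function is continuous, and positive exactly on timelike related pairs. For $p_1\leq p_2\leq p_3$ with $p_i=(t_i,x_i)$ and $d_{ij}=|x_i-x_j|$, a direct computation gives
\begin{equation}\label{eq-taxi}
 |p_1p_3|-|p_1p_2|-|p_2p_3|=|p_1p_2|\,(e^{d_{23}}-1)+e^{t_1}(e^{d_{12}+d_{23}}-e^{d_{13}})\geq0\,.
\end{equation}
For $(t,x)\leq(t',x')$, the null segment to $(t+|x-x'|,x')$ followed by the vertical segment to $(t',x')$ is a realizer. The topology, causal curves and causal diamonds are those of the Minkowski plane. Hence $Y$ is a globally hyperbolic Lorentzian length space, and it is $K$-admissible for every $K$.

To verify $S^+$ and $L^+$ from above, it suffices by Lemma \ref{lem-test} to consider $(v;a,m,b)$ with $a\ll m$ and $v\ll m$. Since $a,m,b$ are collinear and $|am|>0$, equation \eqref{eq-taxi} shows that $m$ and $b$ lie on the same vertical line. Therefore $\tau(v,m)=\tau(v,b)-\tau(m,b)$. By the reverse triangle inequality in $\lm K$, this positive number is at least $\bar\tau(\bar v,\bar m)$.

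Finally, given $a=(t,x)$ and a small $\delta>0$, put
\[
 m=(t+\delta,x+\delta)\,,\qquad b=(t+2\delta,x+\delta)\,,\qquad v=(t+4\delta,x)\,.
\]
Then $a\ll b\ll v$, and $m$ lies on the realizer $[a,b]$ with $|am|=0$. So $\bar m=\bar a$ in every model plane, whereas
\[
 \tau(m,v)=e^{t+4\delta}-e^{t+2\delta}<e^{t+4\delta}-e^t=\tau(a,v)=\bar\tau(\bar m,\bar v)\,.
\]
Thus $S^-$ fails from above in every neighborhood of $a$, for every $K'$.
\end{proof}

\subsection{Realizers that can be prolonged}

The phenomenon of Theorem \ref{thm-sharp}(i) disappears if realizers can be prolonged to the past. The prolongation is required to be a realizer, which is stronger than the geodesic prolongation of \cite[Def.\ 4.2]{BS:23}.

\begin{prop}[One inequality suffices under prolongation]\label{prop-pro}
Let $U$ be regular and $K$-admissible. Assume that for all $m\ll v$ in $U$ with $|mv|<D_K$ there is $p\ll m$ in $U$ such that $p,m,v$ are collinear and $|pv|<D_K$. If $U$ satisfies $S^+$ or $L^+$ from below, then it is a $\geq K$-comparison neighborhood.
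\end{prop}
\begin{pr}
By Proposition \ref{prop-LS} and Theorem \ref{thm-main} it suffices to derive $S^-$ from $S^+$. Let $\Delta(a,b,v)$ be a timelike triangle, let $\gamma$ be the side $[a,b]$ parametrized by $\tau$-arclength, and put $h(t):=\kappa_a(v,\gamma(t))$. By Lemmas \ref{lem-read} and \ref{lem-test} it is enough to show that $h$ is non-decreasing.

Fix an interior point $m=\gamma(t)$ and put $k:=\kappa_m(v,a)$. Choose $p\ll m$ collinear with $m,v$. By regularity we may move $p$ towards $m$ along a realizer, so that $r:=|pm|$ is arbitrarily small and $a\ll p$. The condition $S^+$ for $(a;p,m,v)$ gives $\kappa_m(a,p)\geq-k$. Hence
\[
 |pb|\leq|ab|-|ap|\leq|mb|+kr+O(r^2)\,,
\]
so $k_p:=\kappa_m(p,b)\leq k+O(r)$.

Now fix $p$ and let $n:=\gamma(t-s)$ with $s>0$ so small that $p\ll n$. The condition $S^+$ for $(p;n,m,b)$ gives $\kappa_m(p,n)\geq-k_p$. Hence
\[
 |nv|\leq|pv|-|pn|\leq|mv|+k_ps+O(s^2)\,.
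\]
Letting first $s\to0$ and then $r\to0$, we find $\limsup_{s\to0}\kappa_m(v,n)\leq k$. Reading $E(v;a,n,m)$ at both endpoints by \eqref{eq-r2}, this becomes $h(t)-h(t-s)\geq-o(s)$. A continuous function whose lower left Dini derivative is non-negative at all interior points is non-decreasing.
\end{pr}

\section*{Conclusion}
\addcontentsline{toc}{section}{Conclusion}

A timelike curvature bound has a future half and a past half. Each half can be tested on a single side of timelike triangles, and neither implies the other. Monotonicity of comparison angles at any one vertex tests both halves, which is why it characterizes the bound.
\medskip

Theorems \ref{thm-main} and \ref{thm-sharp} determine the sufficient families of one-sided conditions in the class of all Lorentzian pre-length spaces and, for lower bounds, also among strongly causal, regular Lorentzian length spaces. Two questions about smaller classes remain open. First, our example for lower bounds is not locally compact, and we do not know whether one time orientation suffices in regular, globally hyperbolic spaces. Second, our example for upper bounds relies on null pieces of realizers, and we do not know whether one time orientation suffices for upper bounds in regular spaces.

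\end{document}
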